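\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Br}{{\mathcal B}}

\begin{document}

\begin{center}
{\Large\bf A Sum Rule for Hadronic $b\to s$ Transitions\\[1mm] in Family-dependent $U(1)'$ Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the effects of a flavor-changing $Z'$ on all hadronic $b\to s$ decays at once, without computing any exclusive hadronic matrix element. An exact sum rule limits the combined shifts of the rates and $CP$ asymmetries by the inclusive width that the $Z'$ would generate alone. We evaluate this width at leading logarithmic order in the heavy quark expansion, with spectator effects, and tie it to $B_s-\bar B_s$ mixing. Neither small mixing angles, nor universal charges for the first two families, nor dominance of the electroweak penguins is assumed. For the couplings studied by Barger et al., normalized to the present dijet contact limit, ${\cal S}_{\eta'K_S}$ can move by at most about $0.1$. With the same couplings, the central value of the $B_s\to K^{*0}\bar K^{*0}$ polarization anomaly would need 7 to 16 times the entire available width. For arbitrary charges the sum rule turns an anomaly into an upper bound on the $Z'$ mass.
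\end{abstract}

\section{Introduction}

Charmless hadronic $b\to s$ decays are dominated by loops in the Standard Model (SM), which makes them sensitive to new sources of flavor and $CP$ violation. Their weakness is that the exclusive amplitudes contain power corrections and strong phases which cannot be computed reliably. This affects the contribution of new physics (NP) as much as that of the SM. Three sets of data are relevant here.\\

\noindent $\bullet$ {\bf $B_s-\bar B_s$ mixing.} Write $M_{12}=M_{12}^{\rm SM}(1+h)$, with $h$ complex. The large phase suggested by early Tevatron data has disappeared, and the fit of~\cite{Charles20} gives
\begin{equation}
|h|<0.12\qquad(95\%\ {\rm C.L.}). \label{hexp}
\end{equation}

\noindent $\bullet$ {\bf Penguin-dominated decays.} The time-dependent $CP$ asymmetries of $B_d\to(\pi,\phi,\eta',\rho,\omega,f_0)K_S$ show no significant deviation from the SM~\cite{PDG}. There is instead a $4.4\sigma$ tension in $L$, the ratio of the longitudinal $B_s\to K^{*0}\bar K^{*0}$ and $B_d\to K^{*0}\bar K^{*0}$ rates introduced in~\cite{Alguero}. The measurement, and the prediction quoted with it, are~\cite{LHCb}
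\begin{equation}
L^{\rm exp}=4.92\pm0.74,\qquad L^{\rm SM}=26.08^{+5.70}_{-4.72}. \label{Lexp}
\end{equation}

\noindent $\bullet$ {\bf Dijets.} For a flavor-universal interaction ${\cal L}=-(2\pi/\Lambda^2)(\bar q\gamma^\mu P_{L,R}\,q)^2$ of either chirality, CMS finds $\Lambda>37$ TeV at $95\%$ C.L.~\cite{CMS}. This is the sign produced by $Z'$ exchange.\\

A family non-universal $U(1)'$ contributes to all three at tree level~\cite{LP}. Barger, Everett, Jiang, Langacker, Liu and Wagner~\cite{Barger} correlated $B_s$ mixing with the six $B_d$ modes above and found that the anomalies of 2009 could be accommodated. They assumed universal charges for the first two families, small mixing angles, and NP confined to the electroweak (EW) penguins. They used factorized matrix elements, with an assigned $25\%$ uncertainty on the NP part.

Later studies have used QCD factorization~\cite{Hofer,Chang,Calibbi} or the perturbative QCD approach~\cite{Li}. Ref.~\cite{Li} finds $Z'$ couplings which reproduce the earlier measurement of $L$, while the recent model of~\cite{Panda} removes only part of the discrepancy. The mixing constraints are treated in detail in~\cite{BS}, and dijets were brought to bear on non-leptonic decays in~\cite{BGM}. In the hadronic studies, the size of the $Z'$ effect in a given mode comes from a factorization calculation. They therefore leave open how large it could be if long-distance dynamics enhanced the new operators.

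In this work we answer that question with a bound which holds for any values of the exclusive matrix elements and strong phases. It dispenses with the three model assumptions of~\cite{Barger} listed above, and it covers every hadronic final state. To our knowledge, no bound of this kind has been given for these models. It is a ceiling and not an estimate: it lies far above the factorization values, and its numerical form relies on the heavy quark expansion (HQE) for one inclusive width.

The method combines two older ideas. Bounding exclusive amplitudes by a positive inclusive sum underlies the Bell--Steinberger inequality~\cite{Bell} and the unitarity bounds on form factors~\cite{BGL}. Bounding a $CP$ phase shift by a ratio of branching fractions is familiar from the isospin and $SU(3)$ analyses of~\cite{GQ}. The spectator coefficients that we need are taken from~\cite{NS,LMPR}.

In Section 2 we derive the sum rule and evaluate the inclusive width. In Section 3 we apply it, first to special limits and then to arbitrary couplings. Section 4 contains our conclusions.

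\section{Theoretical Background}

\subsection{$Z'$ Couplings and $B_s-\bar B_s$ Mixing}

Let $g^X_{ij}$, with $X=L,R$, be the Hermitian $Z'$ couplings to the quark mass eigenstates, and let $M$ be the $Z'$ mass. We use the normalization of~\cite{Barger},
\begin{equation}
B^X_{ij}=\frac{v}{2M}\,g^X_{ij},\qquad v=246\ {\rm GeV},\qquad B^X_q\equiv B^X_{qq}.
\end{equation}
As in that work, $Z-Z'$ mixing and the $b\to d$ couplings are neglected, and the $Z'$ is the only new contribution to the processes considered. We include QCD running but not EW running, and give numbers valid for $1\ {\rm TeV}\le M\le10$ TeV. At the scale $M$,
\begin{equation}
{\cal H}'={\cal H}'_L+{\cal H}'_R,\qquad
{\cal H}'_X=\frac{8G_F}{\sqrt2}\,B^X_{sb}\,(\bar s\gamma^\mu P_Xb)\sum_{q,Y}B^Y_q\,(\bar q\gamma_\mu P_Yq)+{\rm h.c.} \label{H}
\end{equation}
The running is measured by
\begin{equation}
t=\int_{m_b}^{M}\frac{\alpha_s}{4\pi}\,d\ln\mu
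=\frac1{14}\ln\frac{\alpha_s(m_t)}{\alpha_s(M)}+\frac3{46}\ln\frac{\alpha_s(m_b)}{\alpha_s(m_t)} .
\end{equation}
At $M=10$ TeV, $t=0.029+0.048=0.077$. The inputs are listed in Appendix C.

The $\Delta B=2$ operator $(\bar sb)_{V-A}^2$ has the coefficient $(G_F/\sqrt2)(B^L_{sb})^2e^{-4t}$ at the $b$ mass scale. Its SM coefficient is $G_F^2M_W^2\lambda_t^2S_0\eta_B/16\pi^2$, with $\lambda_t=V_{tb}V_{ts}^*$. Including the other chiralities,
\begin{equation}
|h|=\frac{764\,e^{-4t}}{|\lambda_t|^2}\,|Q|\ \ge\ \frac{561}{|\lambda_t|^2}\,|Q|,\qquad
Q=(B^L_{sb})^2+(B^R_{sb})^2-2\kappa B^L_{sb}B^R_{sb}. \label{mix}
\end{equation}
Here $\kappa$ is a ratio of $\Delta B=2$ matrix elements and running factors. For a multi-TeV boson, $Q$ vanishes at $B^R_{sb}/B^L_{sb}\simeq0.1$~\cite{Crivellin,BS}, so $\kappa\simeq5$.

\subsection{The Sum Rule}

Consider a $B$ meson of lifetime $\tau$, and a set of orthogonal hadronic final states $f$ with a common parity $P$. Let $A_f$ be the amplitude for $B\to f$, normalized so that $|A_f|^2=\tau\,\Gamma(B\to f)$. Let $\bar A_f$ be the amplitude of the $CP$-conjugate process. Define
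\begin{equation}
\psi_f=\frac1{\sqrt2}\begin{pmatrix}A_f\\ (q/p)\,\bar A_f\end{pmatrix},\qquad
\Br_f=\psi_f^\dagger\psi_f,\qquad
\vec n_f=\frac{\psi_f^\dagger\vec\sigma\,\psi_f}{\Br_f},
\end{equation}
where $q/p$ is the mixing phase factor and $\vec\sigma$ are the Pauli matrices. Then $\Br_f$ is the $CP$-averaged branching fraction. With $\lambda_f=(q/p)\bar A_f/A_f$, the unit vector $\vec n_f$ is
\begin{equation}
\vec n_f=\frac{(2\,{\rm Re}\lambda_f,\ 2\,{\rm Im}\lambda_f,\ 1-|\lambda_f|^2)}{1+|\lambda_f|^2}.
\end{equation}
Up to a fixed sign, its last two components are the mixing-induced and direct asymmetries ${\cal S}_f$ and ${\cal C}_f$. For $f=\phi K^0$, for example, they are the asymmetries measured in $\phi K_S$.

At first order in the weak interaction, and to all orders in QCD, $\psi_f=\psi_f^{\rm SM}+\psi_f'$, where $\psi'_f$ comes from ${\cal H}'$. The same $q/p$ is used in both terms. Completeness of the final states gives
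\begin{equation}
\sum_f\|\psi'_f\|^2\le\Br'_P . \label{bessel}
\end{equation}
Here $\Br'_P$ is $\tau$ times the $CP$-averaged width which ${\cal H}'$ alone generates into all states of parity $P$.

Let $\theta_f$ be the angle between $\vec n_f$ and $\vec n_f^{\rm SM}$. Any two spinors obey $|\psi_f^\dagger\psi_f^{\rm SM}|=(\Br_f\Br_f^{\rm SM})^{1/2}\cos(\theta_f/2)$. Expanding $\|\psi_f-\psi_f^{\rm SM}\|^2$ in Eq.~(\ref{bessel}), we obtain the sum rule
\begin{equation}
\boxed{\ \sum_fD_f\le\Br'_P,\qquad
D_f=\Br_f+\Br_f^{\rm SM}-2\sqrt{\Br_f\Br_f^{\rm SM}}\,\cos\frac{\theta_f}2\ .} \label{sumrule}
\end{equation}
The quantity $D_f$ is the squared Bures distance between the two spinors. It has two useful lower bounds. The first follows from $\cos(\theta_f/2)\le1$. The second follows from
\[
D_f=\Br_f\sin^2\frac{\theta_f}2+\Big(\sqrt{\Br_f}\cos\frac{\theta_f}2-\sqrt{\Br_f^{\rm SM}}\Big)^2 .
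\]
With $\Delta_f\equiv|\vec n_f-\vec n_f^{\rm SM}|=2\sin(\theta_f/2)$, they give
\begin{align}
\sum_f\Big(\sqrt{\Br_f}-\sqrt{\Br_f^{\rm SM}}\Big)^2&\le\Br'_P, \label{rates}\\
\sum_f\Br_f\big[({\cal S}_f-{\cal S}_f^{\rm SM})^2+({\cal C}_f-{\cal C}_f^{\rm SM})^2\big]\le\sum_f\Br_f\Delta_f^2&\le4\Br'_P. \label{asym}
\end{align}
No expansion in the NP amplitude has been made, and the weights in Eq.~(\ref{asym}) are the \emph{measured} branching fractions.

Three remarks will be needed.
\begin{enumerate}
\item The final states have $J=0$. Hence $\pi K$, $\eta'K$ and longitudinal $K^*\bar K^*$ have $P=+$, while $(\psi,\phi,\rho,\omega,f_0)K$ have $P=-$. Resonances are treated as particles. For multi-body states the sum includes an integral over phase space.
\item If $B_u^Y=B_d^Y$ for both chiralities, ${\cal H}'$ is an isoscalar. Then $B_s\to K^{*+}K^{*-}$ has the same $\|\psi'_f\|$ as $B_s\to K^{*0}\bar K^{*0}$, and the latter mode may be counted twice.
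\item Eq.~(\ref{sumrule}) is the strongest statement that follows from the value of $\Br'_P$ alone. Given any observables which satisfy it, choose the phase of each $\psi_f$ so that $\psi_f^\dagger\psi_f^{\rm SM}\ge0$. Then $\|\psi'_f\|^2=D_f$, and the remaining width can be put in an unobserved channel.
\end{enumerate}

\subsection{The Inclusive Width at the $b$ Mass Scale}

Fix the chirality $X$ of the $b\to s$ current, and let $\bar X$ be the opposite one. For each flavor $q$ and chirality $Y$, running replaces $B_q^Y$ in Eq.~(\ref{H}) by a coefficient $c_1$. It also generates the color-crossed operator, with a coefficient $c_2$. We use the four combinations $z_{qi}$ of Table~\ref{channels}, which diagonalize the current-current anomalous dimensions~\cite{BBL}. Without penguin mixing they evolve as
\begin{equation}
z_{qi}=e^{\gamma_it}B^Y_q . \label{cc}
\end{equation}

\begin{table}[ht]
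\centering
\begin{tabular}{|c|cc|cc|}
\hline
chirality $Y$ & \multicolumn{2}{c|}{$X$} & \multicolumn{2}{c|}{$\bar X$}\\
color channel $i$ & $6$ & $\bar3$ & $8$ & $1$\\ \hline
$z_{qi}$ & $c_1+c_2$ & $c_1-c_2$ & $c_1$ & $c_1+3c_2$\\
exponent $\gamma_i$ & $-4$ & $8$ & $-2$ & $16$\\
weight $w_i$ & $2/3$ & $1/3$ & $8/9$ & $1/9$\\
penguin component $p_i$ & $2/3$ & $-4/3$ & $-1/3$ & $8/3$\\ \hline
\end{tabular}
\caption{The four channels. For $q=s,b$ two of the fields are identical when $Y=X$. The $\bar3$ channel is then absent and $w_6=4/3$.}
\label{channels}
\end{table}

Let $\Gamma_0=G_F^2m_b^5/192\pi^3$. For massless quarks, the three-body width in each flavor and chirality is $12\Gamma_0|B^X_{sb}|^2$ times
\[
|c_1|^2+|c_2|^2+\tfrac23{\rm Re}\,c_1c_2^*=\sum_iw_i|z_{qi}|^2 .
\]
For identical $s$ quarks, both $c_1$ and $c_2$ are replaced by $c_1+c_2$ and the phase space is halved, which gives $w_6=4/3$.

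The parity-even and parity-odd parts of ${\cal H}'_X$ are half its sum with, and half its difference from, its mirror image. The three-body amplitudes of these two do not interfere when $m_s=0$. Each parity therefore receives half of the three-body width.

The spectator antiquark has flavor $a=d$ or $s$. Its effects must be kept, because annihilation through a scalar current is as large as the three-body decay. Appendix A shows that the width into either parity is at most $6\Gamma_0|B^X_{sb}|^2N(z)^2$, where
\begin{align}
N(z)^2={}&\sum_{q=u,d,s}\sum_iw_i|z_{qi}|^2+N_{\rm ch}^2
+\eta_a\big(w_6|z_{a6}|^2-w_{\bar3}|z_{a\bar3}|^2\big)\nonumber\\
&+\frac{\eta_a}{27}\,|4z_{a8}-z_{a1}|^2+\frac{W_a}9\,|z_{a1}|^2 . \label{norm}
\end{align}
The constants are $\eta_d=0.272$, $\eta_s=0.406$, $W_d=3.15$ and $W_s=4.83$. The charm term is a positive quadratic form with $N_{\rm ch}^2\le k_c\sum_iw_i|z_{ci}|^2$, and $k_c=1$ is always allowed. For $B_d$ decays, and for $B_s$ decays with $P=+$, one may take $k_c=0.6$, or $k_c=0.3$ if only one charm chirality is present. Since $\eta_a<1$, the form $N^2$ is positive and $N$ obeys the triangle inequality.

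We now insert Eq.~(\ref{cc}). For $t\le0.077$ the coefficients obey
\begin{gather}
\tfrac23e^{-8t}+\tfrac13e^{16t}\le1.50,\qquad \tfrac89e^{-4t}+\tfrac19e^{32t}\le1.96,\nonumber\\
\frac{\eta_a}{27}\big(4e^{-2t}-e^{16t}\big)^2+\frac{W_a}9e^{32t}\le U_a,\qquad U_d=4.11,\quad U_s=6.31,
\end{gather}
because each left side increases with $t$. For $t\ge0.03$ the last term on the first line of Eq.~(\ref{norm}) is negative when $a=d$. In the same range the identical-quark term $\frac43(1+\eta_s)e^{-8t}$ is below $1.50$. Penguin mixing is bounded in Appendix B. Adding it by the triangle inequality, we find $N\le R_X$, with
\begin{align}
R_X={}&\Big\{\sum_{q=u,d,s,c}k_q\big[1.50\,(B_q^X)^2+1.96\,(B_q^{\bar X})^2\big]+U_a\,(B_a^{\bar X})^2\Big\}^{1/2}\nonumber\\
&+0.30\,|\sigma_1|+0.07\,|\sigma_2|+0.09\,|\sigma_3|. \label{RX}
\end{align}
Here $k_u=k_d=k_s=1$, and
\begin{equation}
\sigma_1=B_s^X+B_b^X,\qquad\sigma_2=\sum_{q=u,d,c,t}B_q^X,\qquad\sigma_3=\sum_{{\rm all}\ q}B_q^{\bar X}.
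\end{equation}
The top term is kept or dropped, whichever gives the larger modulus.

The square root of a width is a norm, so
\[
\sqrt{\Br'_P}\le\sqrt{6\Gamma_0\tau}\,\big(|B^L_{sb}|R_L+|B^R_{sb}|R_R\big).
\]
Using Eq.~(\ref{mix}) and $\Gamma_0\tau=134.5$, we arrive at
\begin{equation}
\boxed{\ \Br'_P\le2.42\times10^{-3}\,\xi\,|h|\,R^2,\qquad
R=\frac{|B^L_{sb}|R_L+|B^R_{sb}|R_R}{\sqrt{|Q|}}\ .} \label{master}
\end{equation}
The overall size and phase of the flavor-changing couplings have dropped out.

The factor $\xi$ equals one at the order computed. It stands for the corrections that we have not computed: higher orders in $\alpha_s$ and $1/m_b$, violations of quark-hadron duality, and departures of the \emph{forward} four-quark matrix elements from vacuum saturation. Sum-rule calculations find the last of these to be small~\cite{LMPR,Black}. Corrections of several tens of percent are typical at this order, so we display the dependence on $\xi$.

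\section{Results and Analysis}

\subsection{Correlated Analysis (I) -- Special Limits}

We consider the three limits of~\cite{Barger}: LL ($B^R_{sb}=0$), RR ($B^L_{sb}=0$) and LR ($B^L_{sb}=B^R_{sb}$). Let $\hat B$ be the largest coupling to the first two families. In this subsection the diagonal third-family couplings may take any values of modulus up to $\hat B$. We consider three patterns for the light quarks:
\begin{itemize}
\item {\bf EW penguin:} $B^R_{u,c}=\hat B$, $B^R_{d,s}=-\hat B/2$ and $B^L_q=0$. This is the pattern of~\cite{Barger}.
\item {\bf Universal:} all four couplings of one chirality equal $\hat B$, and the others vanish.
\item {\bf Arbitrary:} all eight couplings have modulus at most $\hat B$.
\end{itemize}
In the universal case $g^2/2M^2=2\pi/\Lambda^2$, so the CMS limit reads
\begin{equation}
\hat B=\sqrt\pi\,v/\Lambda<0.012 . \label{Bref}
\end{equation}
This treats the $Z'$ as a contact interaction, which is only approximate at $M=10$ TeV. For other patterns and lighter bosons, $0.012$ is just a reference value, since we have not recast the search.

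Table~\ref{results} follows from Eqs.~(\ref{RX}) and (\ref{master}). Its first entry, for example, is
\[
R/\hat B=(1.96\times1.8+4.11/4)^{1/2}+0.30+0.07+3\times0.09=2.77 .
\]

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|cc|cc|c|}
\hline
 & & \multicolumn{2}{c|}{$R/\hat B$} & \multicolumn{2}{c|}{$10^7\,\Br'_P\le$} & $\hat B$ needed\\
pattern & limit & $B_d$ & $B_s$ & $B_d$ & $B_s$ & for $L$\\ \hline
EW penguin & LL & 2.77 & 2.90 & 3.2 & 3.5 & 0.031\\
EW penguin & RR & 2.45 & 2.45 & 2.5 & 2.5 & 0.037\\
EW penguin & LR & 1.85 & 1.89 & 1.4 & 1.5 & 0.048\\
universal, right-handed & LL & 4.16 & 4.48 & 7.2 & 8.4 & 0.029\\
universal, left-handed & LL & 3.28 & 3.28 & 4.5 & 4.5 & 0.039\\
arbitrary & LL, RR & 5.49 & 5.75 & 12.6 & 13.8 & 0.016\\ \hline
\end{tabular}
\caption{Bounds for $|h|=0.12$, $\hat B=0.012$, $\xi=1$ and $\kappa=5$. The bounds on $\Br'_P$ scale as $\xi|h|\hat B^2$. The $B_s$ entries refer to $P=+$. The last column is a lower bound on $\hat B$ if the central value in Eq.~(\ref{need}) is to be reached.}
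\label{results}
\end{table}

\noindent $\bullet$ {\bf $CP$ asymmetries in $B_d$ decays.} With the branching fractions of Appendix C, Eq.~(\ref{asym}) becomes
\begin{align}
66\,\Delta_{\eta'K}^2+10\,\Delta_{\pi K}^2&\le E,\nonumber\\
890\,\Delta_{\psi K}^2+8.1\,\Delta_{f_0K}^2+7.3\,\Delta_{\phi K}^2+4.8\,\Delta_{\omega K}^2+3.4\,\Delta_{\rho K}^2&\le E, \label{ellipsoids}
\end{align}
where $E=4\times10^6\,\Br'_P$. For the EW penguin pattern at the reference point, $E$ is at most $1.3$, $1.0$ and $0.6$ in the LL, RR and LR limits.

These two inequalities correlate all the decays studied in~\cite{Barger}. In the LL limit they give $\Delta_{\psi K}\le0.04$, $\Delta_{\eta'K}\le0.14$ and $\Delta_{\phi K}\le0.42$. Since $\vec n_f$ is a unit vector and $|{\cal S}^{\rm SM}_f|\simeq0.7$, the shift of ${\cal S}_{\eta'K_S}$ is at most $0.11$. This is comparable to the present $2\sigma$ experimental error. For the rarer modes the bound is weaker than the direct measurements.

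It is instructive to return to the central values quoted in~\cite{Barger}. These were $(-\eta_{CP}{\cal S},{\cal C})=(0.44,-0.23)$ for $\phi K_S$ and $(0.45,-0.32)$ for $\omega K_S$. Taking the $\psi K_S$ values $(0.672,0.005)$ as the SM point, they give $\Delta^2_{\phi K}\ge0.125$ and $\Delta^2_{\omega K}\ge0.164$. These two modes alone contribute $1.7$ to the second line of Eq.~(\ref{ellipsoids}). At the reference point they would use up more than the whole inclusive width, in each of the three limits.\\

\noindent $\bullet$ {\bf $B_s\to K^{*0}\bar K^{*0}$.} The measured longitudinal branching fraction is $\Br_f\simeq0.159\times0.9\times10^{-5}$. The $B_d$ decay is unaffected when the $b\to d$ couplings are negligible. To explain Eq.~(\ref{Lexp}), the $Z'$ must therefore give $\Br^{\rm SM}_f/\Br_f=L^{\rm SM}/L^{\rm exp}=5.3$. The logarithm of this ratio has an error of $0.25$, so its $2\sigma$ lower value is $3.2$. Eq.~(\ref{rates}) then requires
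\begin{equation}
\Br'_+\ge\Big(\sqrt{L^{\rm SM}/L^{\rm exp}}-1\Big)^2\Br_f=2.4\ (0.9)\times10^{-6}, \label{need}
\end{equation}
where the bracket gives the $2\sigma$ value. The requirement doubles for isoscalar couplings. We neglect the effect of the $B_s$ width difference on $\Br_f$, which is below $7\%$. Factorization enters here only through $L^{\rm SM}$, which defines the anomaly to be explained.

For the EW penguin pattern at the reference point, the central requirement exceeds the available width by factors of $7$, $10$ and $16$ in the three limits.\footnote{Eq.~(\ref{hexp}) assumes SM amplitudes for tree-dominated decays. The sum rule limits what can be gained here by relaxing this. A common phase shift $\theta$ in $B_s\to\psi\phi$ could hide an increase of $|h|$ by about $\theta$. This raises the bound $b|h|$ on $\Br'_+$ by $b\theta$. It also uses up $\Br_\psi\theta^2/4$, where $\Br_\psi\simeq7.7\times10^{-4}$ is the $P=+$ branching fraction. The net gain is at most $b^2/\Br_\psi$, which is below $13\%$ for every row of Table~\ref{results}.} For universal couplings, in the LL or RR limit, an explanation needs
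\begin{equation}
\Lambda\le15\ (25)\,\sqrt\xi\ \,{\rm TeV},
\end{equation}
whereas CMS finds $\Lambda>37$ TeV. The two conflict unless $\xi>5.9\ (2.2)$. No enhancement of the exclusive matrix element can avoid this conclusion, since we have already allowed one polarization state and its isospin partner to take the entire $P=+$ width. For arbitrary couplings at the reference point the margin is only $1.7$, and it vanishes at $2\sigma$. We claim no exclusion in that case.

\subsection{Correlated Analysis (II) -- General Case}

We now allow any charges, including those of the third family, and any complex ratio $\rho=B^R_{sb}/B^L_{sb}$. From Eq.~(\ref{master}),
\begin{equation}
R^2\le T(\rho)\,\max(R_L^2,R_R^2),\qquad
T(\rho)=\frac{(1+|\rho|)^2}{|\rho-r|\,|\rho-1/r|},
\end{equation}
where $r=\kappa-\sqrt{\kappa^2-1}\simeq0.1$. The function $T$ equals $1$ in the LL and RR limits, and $2/(\kappa-1)$ in the LR limit.

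Since $T(\rho)=T(1/\rho)$, we may take $|\rho|\le1$. Let $d=|\rho/r-1|\le11$ be the relative distance from the point at which the mixing amplitude cancels. Then $|\rho|\le r(1+d)$ and $|\rho-1/r|\ge1/r-r(1+d)$, so
\begin{equation}
T\le\frac{(1+r+rd)^2}{d\,(1-r^2-r^2d)}\le1.5\,\max(1,1/d).
\end{equation}
The cancellation of~\cite{Crivellin,BS} is thus the only way to make $T$ large. At exact cancellation, mixing gives no constraint and Eq.~(\ref{master}) is empty. For the EW penguin pattern at the reference point, the central value in Eq.~(\ref{need}) needs $T\ge6.8$. It therefore needs $\rho$ or $1/\rho$ to lie within $22\%$ of $r$.

The charges can be eliminated as well. The $Z'$ width into a quark pair is $M[(g^L)^2+(g^R)^2]/8\pi$, neglecting quark masses. The total width into quarks, $\Gamma_{q\bar q}$, therefore obeys
\begin{equation}
\Sigma\equiv\sum_{q,Y}(B_q^Y)^2\le2\pi\,\frac{\Gamma_{q\bar q}}M\,\frac{v^2}{M^2}.
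\end{equation}
The first line of Eq.~(\ref{RX}) is at most $[(1.96+U_a)\Sigma]^{1/2}$. By the Cauchy--Schwarz inequality, the second is at most
\[
\big(2\times0.30^2+4\times0.07^2+6\times0.09^2\big)^{1/2}\,\Sigma^{1/2}\le0.50\,\Sigma^{1/2}.
\]
Hence $R_X^2\le8.8\,\Sigma$ for $B_d$ and $R_X^2\le11.4\,\Sigma$ for $B_s$. For either meson and either parity, we conclude that
\begin{equation}
\boxed{\ \sum_fD_f\le1.05\times10^{-2}\ \xi\,T\,|h|\ \frac{\Gamma_{q\bar q}}M\left(\frac{1\ {\rm TeV}}M\right)^2 .} \label{general}
\end{equation}
This relation contains no individual charge, no mixing angle and no exclusive matrix element. Any established deviation in a hadronic $b\to s$ decay therefore limits the $Z'$ mass from above. With Eq.~(\ref{hexp}), the central value of the $L$ anomaly requires
\begin{equation}
M\le7.2\ {\rm TeV}\left(\xi\,T\,\frac{\Gamma_{q\bar q}/M}{0.1}\right)^{1/2}.
\end{equation}
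Above 10 TeV the coefficient in Eq.~(\ref{general}) receives further logarithmic corrections.

Finally, we compare the ceiling with a model estimate. For the first row of Table~\ref{results}, the EW penguin coefficient of~\cite{Barger} is $|\Delta C_7|=2\hat B|B^L_{sb}/\lambda_t|=3.5\times10^{-4}$. The factorized $\phi K_S$ amplitude given there then changes by about $0.6\%$, some 40 times less than the sum rule allows. The sum rule thus does not replace such estimates. It limits how large the effect can be if they fail. If one assumes in addition that the modes of interest carry at most a fraction $x$ of the inclusive width, all our bounds hold with $\xi$ replaced by $x\xi$. We have used only $x\le1$.

\section{Conclusions}

We have correlated the $\Delta B=1$ and $\Delta B=2$ effects of a family non-universal $U(1)'$ without a model for the exclusive amplitudes. The sum rule (\ref{sumrule}) is exact in QCD. Its evaluation in Eqs.~(\ref{master}) and (\ref{general}) holds for arbitrary charges, at leading logarithmic order in the HQE with vacuum-saturated spectator terms.

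For universal chiral couplings, mixing and the dijet contact limit leave too little inclusive width to explain the $B_s\to K^{*0}\bar K^{*0}$ anomaly. The same is true of EW penguin couplings of equal strength. An explanation then needs a cancellation in $B_s$ mixing, other flavor-conserving couplings, or NP in $b\to d$ transitions.

The main uncertainty is the factor $\xi$, which a next-to-leading order calculation of one inclusive width would reduce. The sum rule itself makes no use of the form of ${\cal H}'$, so it applies equally to colored vectors and to scalars.

\appendix

\section{Spectator Effects and the Charm Mass}

All rates in this appendix are in units of $12\Gamma_0|B^X_{sb}|^2$. Let $\eta_a=16\pi^2f_{B_a}^2m_{B_a}/m_b^3$. The leading-order coefficients for Pauli interference (PI) and weak annihilation (WA) are given in Section 2.3 of~\cite{LMPR}, for the operators called $Q_1,\dots,Q_4$ there. For massless, distinguishable quarks and vacuum-saturated forward matrix elements, they reduce to
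\begin{align}
Y=X:&\quad {\rm PI}=\frac{\eta_a}3\big(2|c_1+c_2|^2-|c_1-c_2|^2\big),&&{\rm WA}=0,\nonumber\\
Y=\bar X:&\quad {\rm PI}=-\frac{\eta_a}6\big(2|c_1+c_2|^2-|c_1-c_2|^2\big),&&{\rm WA}=6\eta_a\,|c_2+c_1/3|^2, \label{spect}
\end{align}
where the coefficients are those of $q=a$.

Because the WA term is large, we evaluate it with the physical two-body kinematics. After a Fierz transformation, its color-singlet part is $-\frac23z_{a1}(\bar aP_Xb)(\bar sP_{\bar X}a)$. The matrix element is
\[
|\langle0|\bar aP_Xb|\bar B_a\rangle|=\tfrac12f_{B_a}\mu_a,\qquad \mu_a=m_{B_a}^2/(\bar m_b+\bar m_a).
\]
The final spins and colors give a factor $3m_{B_a}^2$, and the phase space gives $1/16\pi m_{B_a}$. The result is $W_a|z_{a1}|^2/9$, with $W_a=6\eta_a\mu_a^2/m_b^2$. This reduces to Eq.~(\ref{spect}) in the heavy quark limit. Numerically it is twice as large, and we use the larger value.\\

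\noindent $\bullet$ {\bf $B_d$ decays.} The $s$ quark always appears in the final state, with chirality $X$. There is then no interference with the mirror image, and each parity receives half of every term. Dropping the negative part of the second PI term leaves at most $\eta_d|c_1-c_2|^2/6$.\\

\noindent $\bullet$ {\bf $B_s$ decays.} For $Y=X$, the rule for identical quarks given in Section 2.3 turns the PI term into $\frac43\eta_s|z_{s6}|^2$.

For $Y=\bar X$, the operator and its mirror image both create the quark pair $s_Ls_R$, so they interfere in the PI term. In each color channel they create the same spin-one pair, up to a sign. They differ otherwise only in the chiral projection of the $b$ and spectator fields. In vacuum saturation both of these are at rest, so their left- and right-handed components agree up to a sign. Each of the two parts of the PI term is therefore multiplied by $0$ or $2$, relative to an equal division between the parities. The PI contribution to $N^2$ is thus at most
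\[
\frac{\eta_s}3|c_1-c_2|^2=\frac{\eta_s}{27}|4z_{s8}-z_{s1}|^2 .
\]
We use this form for both mesons.

The spectator can also annihilate in the $b\to s$ current itself. This amplitude is helicity suppressed and matters only for charm.\\

\noindent $\bullet$ {\bf Charm.} Let $y=m_c^2/m_b^2=0.07$ and $\beta=\sqrt{1-4y}$. For either charm chirality, the three-body rate is multiplied by the standard factor
\begin{equation}
\beta\,(1-14y-2y^2-12y^3)+24y^2(1-y^2)\ln\frac{1+\beta}{1-\beta}=0.30 .
\end{equation}
If both chiralities are present they interfere, and the Cauchy--Schwarz inequality gives $k_c\le0.60$.

Annihilation $B_s\to c\bar c$ adds $3\eta_sy\beta|\Delta c|^2=0.072|\Delta c|^2$, where $\Delta c$ is the difference of $c_1+c_2/3$ between the two chiralities. It feeds only $P=-$, so it counts twice in $N^2$ for that parity. Since $|\Delta c|^2\le2\sum_iw_i|z_{ci}|^2$, it raises $k_c$ by at most $0.29$. This completes the derivation of Eq.~(\ref{norm}).

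\section{Penguin Mixing}

In the basis of Table~\ref{channels}, the one-loop QCD evolution~\cite{BBL} is
\begin{equation}
\frac{dz_{qi}}{dt}=\gamma_iz_{qi}-\frac23\,p_i\,\omega,\qquad \omega=\frac98\sum_{q,j}w_jp_jz_{qj},
\end{equation}
where $q$ runs over the active flavors and $t$ increases as the scale is lowered from $M$. Substituting $z_{qi}=e^{\gamma_it}B_q^Y+p_i\delta_i$ gives $\delta_i(0)=0$ and
\begin{gather}
\frac{d\delta_i}{dt}=\gamma_i\delta_i-\sum_jr_j\delta_j-\frac23\,\omega_0,\qquad r_j=\frac34\sum_qw_jp_j^2, \label{delta}\\
\omega_0(t)=\sigma_1e^{-4t}+\frac{\sigma_2}2\big(e^{-4t}-e^{8t}\big)+\frac{\sigma_3}3\big(e^{16t}-e^{-2t}\big).\nonumber
\end{gather}
In the order of the table, $r_j=(\frac{14}9,\frac43,\frac{10}{27},\frac{80}{27})$ for five flavors and $(\frac{16}9,\frac{16}9,\frac49,\frac{32}9)$ for six.

As a check, the five-flavor eigenvalues solve $1+\sum_jr_j/(\lambda-\gamma_j)=0$. They are $13.79$, $6.49$, $-2.23$ and $-6.27$. These equal $-46/3$ times the known exponents $-0.8994$, $-0.4230$, $0.1456$ and $0.4086$~\cite{BBL}.

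Let $G_i(t,s)$ solve the homogeneous part of Eq.~(\ref{delta}), with $G_i(s,s)=1$ for all $i$. Then
\[
\delta_i(t)=-\frac23\int_0^tG_i(t,s)\,\omega_0(s)\,ds .
\]
We claim that $0<G_i\le e^{\gamma_i(t-s)}$ for $t\le0.077$. As long as all the $G_j$ are positive, the upper bound follows from $r_j>0$. Inserting it into the equation and using $\gamma_i\ge-4$, we find
\begin{equation}
e^{-\gamma_i(t-s)}G_i\ge1-\int_s^t\sum_jr_j\,e^{(\gamma_j+4)(u-s)}\,du\ge1-0.87-0.05>0 .
\end{equation}
Here $0.87$ bounds the five-flavor integral over a length $0.077$, and $0.05$ bounds the top contribution over a length $0.029$. No $G_i$ can therefore reach zero, which proves the claim.

It follows that for every $i$
\begin{equation}
|\delta_i|\le\delta\equiv\frac23\int_0^te^{16(t-s)}|\omega_0(s)|\,ds
\le\frac23\big(0.1347\,|\sigma_1|+0.0313\,|\sigma_2|+0.0404\,|\sigma_3|\big).
\end{equation}
The four light flavors give $\sum_{q,i}w_ip_i^2=184/27$. With $k_c=1$, Eq.~(\ref{norm}) then yields, for either meson,
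\begin{equation}
N(p_i\delta_i)^2\le\Big(\frac{184}{27}+\frac{32}{27}\eta_s+\frac{64}{81}W_s\Big)\delta^2=11.1\,\delta^2 .
\end{equation}
Its square root is the second line of Eq.~(\ref{RX}).

\section{Parameters}

All numerical results follow from the formulas above and these rounded inputs.\\

\noindent{\bf Masses, decay constants and lifetimes.} In GeV, $m_b=4.8$ (pole mass), $\bar m_b=4.18$, $\bar m_s=0.08$, $\bar m_d=0$, $m_c=1.27$, $m_{B_d}=5.280$, $m_{B_s}=5.367$, $f_{B_d}=0.190$ and $f_{B_s}=0.230$. For both mesons, $\tau=1.52$ ps.\\

\noindent{\bf QCD and EW parameters.} $G_F=1.1664\times10^{-5}\ {\rm GeV}^{-2}$, $M_W=80.37$ GeV, $|\lambda_t|=0.041$, $S_0=2.31$ and $\eta_B=0.84$. The values of $\alpha_s$ at $\bar m_b$, $m_t$ and 10 TeV are $0.225$, $0.108$ and $0.072$.\\

\noindent{\bf Branching fractions~\cite{PDG,LHCb}.} In units of $10^{-6}$, the $B_d$ values are $890$ for $\psi K^0$, $66$ for $\eta'K^0$, $10$ for $\pi^0K^0$, $8.1$ for $f_0(\to\pi^+\pi^-)K^0$, $7.3$ for $\phi K^0$, $4.8$ for $\omega K^0$ and $3.4$ for $\rho^0K^0$. For $B_s\to K^{*0}\bar K^{*0}$ we use $9$, with longitudinal fraction $0.159$.

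\end{document}
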